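# Gluing characters: a short proof of the Demarche–Wei theorem on multinorm tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demarche and Wei proved that, under a disjointness hypothesis, the multinorm torus of $L_1,\dots,L_n$ and the norm one torus of $\bigcap_i L_i$ have the same group $\text{Ш}^2_\omega$. We give a short elementary proof of the full theorem. We represent a class by a compatible family of characters of point stabilizers, and glue the family into one character by the formula $\chi(ac)=\lambda(a)+\lambda(c)$. The same argument works under strictly weaker hypotheses.

## 1. Introduction

Let $k$ be a global field with separable closure $\bar k$, and let $\Gamma=\operatorname{Gal}(\bar k/k)$. All algebraic extensions of $k$ are taken inside $\bar k$. For a discrete $\Gamma$-module $M$, let $\text{Ш}^i_\omega(k,M)$ be the group of classes in $H^i(k,M)$ that vanish at almost all places.

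Let $L_1,\dots,L_n$ be finite separable extensions of $k$, and put $F=\bigcap_i L_i$. Consider the tori
$$T:\ \prod_i N_{L_i/k}(z_i)=1,\qquad\qquad S:\ N_{F/k}(w)=1,$$
with character modules $\widehat T$ and $\widehat S$. Let $\nu:T\to S$ be the morphism given by $w=\prod_i N_{L_i/F}(z_i)$. The group $\text{Ш}^2_\omega(k,\widehat T)$ controls the Hasse principle and weak approximation for the equations $\prod_i N_{L_i/k}(z_i)=a$.

**Theorem A** (Demarche–Wei [DW, Theorem 6]). *Assume that $F/k$ is Galois. Write $\{1,\dots,n\}=I\sqcup J$ with $I,J$ nonempty. For each $i$, let $F_i\supseteq L_i$ be a field such that $\operatorname{Aut}_k(F_i)\to\operatorname{Gal}(F/k)$ is surjective. Let $F_I$ and $F_J$ be the composita of the $F_i$ for $i\in I$ and $i\in J$, and let $E_J$ be the Galois closure of $F_J/F$. If $F_I\cap E_J=F$, then*
$$\nu^*:\text{Ш}^2_\omega(k,\widehat S)\longrightarrow \text{Ш}^2_\omega(k,\widehat T)$$
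*is an isomorphism.*

### Previous work

Pollio and Rapinchuk [PR] proved the multinorm principle for two extensions with linearly disjoint Galois closures. Theorem A settles a weak approximation analogue of a conjecture of theirs.

The proof in [DW] has two stages. The first is a vanishing theorem for linearly disjoint extensions [DW, Theorem 1]. It rests on permutation decompositions of $\widehat T$ over two extension fields and on inflation–restriction in degree two. The second stage applies this vanishing theorem twice over $F$, once for the kernel of $\nu$ and once for $T\times_kF$. It also uses two $H^1$-vanishing computations and a comparison with $H^3(\operatorname{Gal}(F/k),\mathbb Z)$.

Macedo [M] extended Drakokhrust's formulas [Dr] to multinorm tori, using class field theory and generalized representation groups, and deduced a variant of Theorem A. Liang, Oki and Yu [LOY] gave another proof of the Hasse principle in the linearly disjoint case. The only earlier proof of Theorem A itself that I know is the original one.

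### What is new

The main contribution is the proof in §§2–4. Apart from Galois theory and the long exact cohomology sequence, it uses only Chebotarev's theorem and Shapiro's lemma in degree one. It needs no separate linearly disjoint case, no auxiliary torus, no change of base field and no inflation–restriction sequence. Surjectivity and injectivity of $\nu^*$ become the existence and uniqueness of the glued character. The proof also gives a generalization, Theorem B in §5.

Proposition 1 below is a counterpart, in terms of characters, of the formulas of Drakokhrust and Macedo. It is proved here from scratch. Passing to a free group is the device behind Hopf's formula for the Schur multiplier. For a single Galois extension, Wei [W] described unramified Brauer classes by characters, using $H^3(k,\mathbb Z)=0$.

## 2. Partial characters

Put $D=\mathbb Q/\mathbb Z$. A *character* of a group is a homomorphism to $D$. Fix an abstract free group $G$ with a surjection $G\to\Gamma$, for example the free group on the set $\Gamma$. We put no topology on $G$.

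Let $X$ be a finite nonempty set with a continuous action of $\Gamma$. Then $G$ acts on $X$, and we write $G_x$ for the stabilizer of $x$. The action on functions on $X$ is $(gf)(x)=f(g^{-1}x)$. We write $\mathbb Z^X/\mathbb Z$, $D^X/D$, and so on, for functions modulo constants.

**Definition.** A *partial character* for $X$ is a function
$$\lambda:\bigcup_{x\in X}G_x\longrightarrow D$$
that is invariant under conjugation by $G$ and is a character on each $G_x$. Let $P(X)$ be the group of partial characters. Let $P_0(X)$ be the subgroup of restrictions of characters of $G$.

**Proposition 1.** *There is an isomorphism*
$$\text{Ш}^2_\omega(k,\mathbb Z^X/\mathbb Z)\cong P(X)/P_0(X).$$
*For a map of $\Gamma$-sets $\pi:X\to Y$, pullback of functions on the left corresponds to restriction $P(Y)\to P(X)$ on the right.*

*Proof.* **Step 1: passing to $G$.** Put $M=D^X/D$. The middle term of the exact sequence
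$$0\to\mathbb Z^X/\mathbb Z\to\mathbb Q^X/\mathbb Q\to M\to0$$
is uniquely divisible, so $\text{Ш}^2_\omega(k,\mathbb Z^X/\mathbb Z)\cong\text{Ш}^1_\omega(k,M)$.

A continuous cocycle $b:\Gamma\to M$ factors, together with the action on $X$, through a finite Galois group. At an unramified place with Frobenius $g$, its class vanishes if and only if $b(g)\in(g-1)M$. By Chebotarev's theorem, each element of that finite group is a Frobenius at infinitely many places. Hence $[b]\in\text{Ш}^1_\omega(k,M)$ if and only if
$$b(g)\in(g-1)M\quad\text{for all }g.\tag{1}$$
Any cocycle of $\Gamma$ or of $G$ that satisfies (1) vanishes on the kernel of the action on $X$. It therefore factors through the common image of these two groups in $\operatorname{Sym}(X)$. So $\text{Ш}^1_\omega(k,M)$ is the subgroup of $H^1(G,M)$ defined by (1).

**Step 2: cocycles as families of characters.** Since $G$ is free, every cocycle $b:G\to M$ lifts to a cocycle $c:G\to D^X$: just lift its values on a basis. Thus
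$$H^1(G,M)=\operatorname{coker}\big(\operatorname{Hom}(G,D)\to H^1(G,D^X)\big).$$
By Shapiro's lemma, the rule
$$\chi_x(h)=c(h)(x)\qquad(h\in G_x)$$
identifies $H^1(G,D^X)$ with the group of families of characters $\chi_x:G_x\to D$ such that $\chi_{gx}(ghg^{-1})=\chi_x(h)$. A character of $G$ gives the family of its restrictions. The group $P(X)$ consists of the families whose members agree on all intersections $G_x\cap G_y$. We must show that this agreement is equivalent to (1).

**Step 3: summing over cycles.** Fix $g\in G$, and let $m_x$ be the length of the cycle of $g$ through $x$. A function lies in $(g-1)D^X$ if and only if its sum over each cycle is zero. By the cocycle identity, the sum of $c(g)$ over the cycle through $x$ is
$$\sum_{j=0}^{m_x-1}c(g)(g^{-j}x)=c(g^{m_x})(x)=\chi_x(g^{m_x}).$$
Now $b(g)\in(g-1)M$ means that $c(g)-t\in(g-1)D^X$ for some constant $t$. So it is equivalent to the existence of $t\in D$ with
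$$m_x\,t=\chi_x(g^{m_x})\quad\text{for all }x\in X.\tag{2}$$

If (2) holds, then $\chi_x(g)=t$ for every $x$ fixed by $g$. Hence (1) implies that the $\chi_x$ agree on intersections.

Conversely, suppose that the $\chi_x$ are the restrictions of some $\lambda\in P(X)$. Write $d=\gcd_y(m_y)=\sum_yu_ym_y$ with $u_y\in\mathbb Z$. Choose $t\in D$ with $dt=\sum_yu_y\lambda(g^{m_y})$. Then, for every $x$,
$$m_x\,t=\sum_yu_y\,\lambda\big(g^{m_xm_y/d}\big)=\sum_yu_y\,\frac{m_y}{d}\,\lambda(g^{m_x})=\lambda(g^{m_x}).$$
This is (2), and the isomorphism follows.

Finally, Step 1 is natural in $X$, and pullback along $\pi$ replaces a family $(\chi_y)_{y\in Y}$ by $(\chi_{\pi(x)}|_{G_x})_{x\in X}$. This gives the last assertion. ∎

## 3. Gluing

If $N$ is normal in $G$, then $P(G/N)$ is just the group of $G$-invariant characters of $N$. We write $\operatorname{Norm}_G$ for normalizers.

**Lemma 2.** *Let $X=\bigsqcup_iG/H_i$, where the $H_i$ generate a normal subgroup $N$ of $G$. Let $A$ and $C$ be subgroups, each contained in at least one of the $H_i$, such that:*

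- (a) *$C$ is normal in $G$;*
- (b) *$G=N\cdot\operatorname{Norm}_G(A)$;*
- (c) *$H_i=(H_i\cap A)(H_i\cap C)$ for every $i$.*

*Then restriction $P(G/N)\to P(X)$ is bijective.*

*Proof.* Restriction is injective because the $H_i$ generate $N$.

Let $\lambda\in P(X)$. It is a character on $A$ and on $C$. By (a), $AC$ is a subgroup of $N$, and by (c) it equals $N$. Define
$$\chi(ac)=\lambda(a)+\lambda(c)\qquad(a\in A,\ c\in C).$$
This is well defined, since any other factorization of $ac$ has the form $(az)(z^{-1}c)$ with $z\in A\cap C$. It is a character of $N$, since
$$(ac)(a'c')=(aa')\,(a'^{-1}ca')\,c'\qquad\text{and}\qquad\lambda(a'^{-1}ca')=\lambda(c).$$

The formula defining $\chi$ is invariant under conjugation by $\operatorname{Norm}_G(A)$. Every character of $N$ is invariant under conjugation by $N$. So $\chi$ is $G$-invariant by (b).

By (c), each $h\in H_i$ factors as $ac$ with $a\in H_i\cap A$ and $c\in H_i\cap C$. Hence $\chi(h)=\lambda(a)+\lambda(c)=\lambda(h)$. Since $\chi$ and $\lambda$ are both $G$-invariant, they agree on all conjugates of the $H_i$. Thus $\chi$ extends $\lambda$. ∎

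## 4. Proof of Theorem A

For a field $K$ between $k$ and $\bar k$, let $G_K\subseteq G$ be the subgroup fixing $K$ pointwise. Put $H_i=G_{L_i}$ and $N=G_F$. Then $N$ is normal, and the $H_i$ generate it because $F=\bigcap_iL_i$. Put
$$X=\bigsqcup_i\operatorname{Hom}_k(L_i,\bar k)=\bigsqcup_iG/H_i,\qquad Y=\operatorname{Hom}_k(F,\bar k)=G/N.$$
We have $\widehat T=\mathbb Z^X/\mathbb Z$ and $\widehat S=\mathbb Z^Y/\mathbb Z$, and $\nu$ induces pullback along the natural map $X\to Y$. Restriction maps $P_0(Y)$ onto $P_0(X)$. By Proposition 1, it therefore suffices to show that $P(Y)\to P(X)$ is bijective.

Choose $i_0\in I$, and put
$$A=G_{F_{i_0}},\qquad C=G_{E_J}.$$
Then $A\subseteq H_{i_0}$, and $C\subseteq H_j$ for $j\in J$. We check the conditions of Lemma 2.

Let $g\in G$ and $1\le i\le n$. By hypothesis, $g|_F$ extends to an automorphism of $F_i$, which is induced by some $g'\in G$. Then $g'$ normalizes $G_{F_i}$, and $g\in Ng'$. So
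$$G=N\cdot\operatorname{Norm}_G(G_{F_i})\quad\text{for every }i.\tag{3}$$
For $i=i_0$, this is (b).

The group $C$ is the intersection of the $N$-conjugates of the groups $G_{F_j}$, $j\in J$. By (3), these are all of their $G$-conjugates. This gives (a).

Finally, $E_J/F$ is Galois and $F_I\cap E_J=F$, so $G_{F_I}$ maps onto $\operatorname{Gal}(E_J/F)=N/C$. Thus any $h\in H_i$ can be written as $ac$ with $a\in G_{F_I}\subseteq A$ and $c\in C$. If $i\in I$ then $a\in H_i$, and if $i\in J$ then $c\in H_i$. Since $h\in H_i$, both factors lie in $H_i$ in either case. This gives (c), and Theorem A follows. ∎

## 5. Complements

This section is not needed for Theorem A. Lemma 2 requires less than the hypotheses of that theorem provide, and translating it back to fields gives the following.

**Theorem B.** *Assume that $F=\bigcap_iL_i$ is Galois over $k$. Let $K$ and $E$ be fields, each containing at least one of the $L_i$. Suppose that $E/k$ is Galois, that $\operatorname{Aut}_k(K)\to\operatorname{Gal}(F/k)$ is surjective, and that*
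$$L_iK\cap L_iE=L_i\quad\text{for every }i.$$
*Then $\nu^*:\text{Ш}^2_\omega(k,\widehat S)\to\text{Ш}^2_\omega(k,\widehat T)$ is an isomorphism.*

*Proof.* Argue as in §4 with $A=G_K$ and $C=G_E$. Condition (a) is clear, and (b) is proved as (3) was. The extension $L_iE/L_i$ is Galois and meets $L_iK$ in $L_i$. So $H_i=G_{L_iK}\,G_{L_iE}$, which is (c). ∎

The idea of imposing one condition for each $L_i$ was suggested by Macedo's variant in [M, §4]. The verification in §4 above shows that Theorem A is the case $K=F_{i_0}$, $E=E_J$.

**Theorem B is strictly more general.** Over $\mathbb Q$, take
$$L_1=\mathbb Q(\sqrt2,\sqrt3),\quad L_2=\mathbb Q(\sqrt3,\sqrt5),\quad L_3=\mathbb Q(\sqrt5,\sqrt7),\quad L_4=\mathbb Q(\sqrt7,\sqrt2).$$
Here $F=\mathbb Q$. Theorem B applies with $K=L_1$ and $E=L_3$, and gives $\text{Ш}^2_\omega(\mathbb Q,\widehat T)=0$. Every partition $I\sqcup J$ separates two cyclically adjacent fields, and these share a quadratic subfield. So Theorem A does not apply.

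**How gluing can fail.** Proposition 1 also explains the dihedral example [DW, Example 10]. Let $L/k$ be Galois with group $\langle r,s\mid r^4=s^2=(rs)^2=1\rangle$. Let $L_1$ and $L_2$ be the fixed fields of $s$ and $r^2$. The point stabilizers of $X$ in $\operatorname{Gal}(L/k)$ are the three subgroups of order two of
$$\operatorname{Gal}(L/F)=\{1,\ s,\ r^2s,\ r^2\}.$$
Assign $0$ to the identity and $\tfrac12$ to the other three elements, and pull this function back to $N$. The result is a partial character for $X$ that is not a character of $N$. Since $P_0(X)$ lies in the image of $P(Y)$, the map $\nu^*$ is not surjective.
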